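\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
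\newcommand{\cY}{\mathcal Y}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\KS}{K_0(\mathrm{Stk}_\C)}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Nm}{\operatorname{Nm}}

\title[Motivic mirror symmetry beyond regular and generic monodromy]{Motivic Mirror Symmetry for Character Stacks\\ beyond Regular and Generic Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L. de Amorin conjectured that character stacks of Langlands dual semisimple groups have the same stringy class in the Grothendieck ring of stacks, and proved it for generic monodromies one of which is regular. We show that the regular monodromy is not needed. We also prove the identity in two non-generic situations: for Artin stacks with matching eigenvalues and one full flag, and for orbifolds of stable filtered local systems with arbitrary eigenvalues and generic weights. These are cases of a single theorem, whose hypothesis we show to be necessary for simple groups and generic data. The proof refines partial flags by regluing local systems along the edges of a triangulation.
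\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

Let $G$ be a simply connected semisimple complex group with center $Z$, and let $\check G$ be the universal cover of its Langlands dual, with center $\check Z=Z^*$. Fix a closed oriented surface $\Sigma$ of genus $g\geq0$ with marked points $p_1,\dots,p_m$. The character stack $\cM^\cC(G)$ classifies $G$-local systems on the punctured surface with local monodromies in given conjugacy classes $\cC$, with $Z$ removed from their automorphism groups. The group $H^1(\Sigma,Z)=Z^{2g}$ acts on it by twisting. Following T. Hausel and M. Thaddeus \cite{HT}, L. de Amorin \cite{dA} conjectured that
\begin{equation}\label{eq:conj}
[\cM^\cC(G)/F^{2g}]_{st}=[\cM^{\cC^\vee}(\check G)/((Z/F)^*)^{2g}]_{st}\quad\text{in }\KS
\end{equation}
for every subgroup $F\subset Z$ and dual $\cC$, $\cC^\vee$. Here $[-]_{st}$ is the class of the inertia stack weighted by fermionic shifts. The main theorem of \cite{dA} proves \eqref{eq:conj} for semisimple classes whose centralizers are Levi subgroups, assuming that the tuples are generic and that one class is regular. Our aim is to remove these two assumptions as far as possible.

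We work with more general boundary conditions. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group $W$. A \emph{boundary datum} $\cC$ assigns to each $p_i$
\begin{itemize}
\item[-] a standard parabolic subgroup $P_i=L_iN_i$,
\item[-] an element $c_i$ of the center of $L_i$, the \emph{eigenvalues}, and
\item[-] a dominant rational character $\theta_i$ of $L_i$, the \emph{weight}, which may be zero.
\end{itemize}
Then $\cM^\cC(G)$ classifies $\theta$-semistable local systems with a flat reduction to $P_i$ near $p_i$ whose monodromy lies in $c_iN_i$. These are filtered local systems in the sense of C. Simpson \cite{Sim}. The stacks of \cite{dA} are the case where $\theta_i=0$ and $L_i$ is the centralizer of $c_i$.

A \emph{resonance} of $\cC$ is a pair $(M,w)$, where $M\supset T$ is a Levi subgroup with roots $\Phi_M$ and $w\in W^m$, such that
\[\prod_i{}^{w_i}c_i\in[M,M]\qquad\text{and}\qquad\sum_iw_i\theta_i\in\Q\Phi_M.\]
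We call $\cC$ \emph{generic} if all its resonances have $M=G$. For $\theta=0$ this is the condition used in \cite{HLRV,Su2}; the one in \cite{dA} is stronger. Levi subgroups of $G$ and $\check G$ correspond through their Weyl groups. We call data $\cC$ for $G$ and $\cC^\vee$ for $\check G$ \emph{dual} if their parabolic subgroups have the same types and they have the same resonances. For two generic data only the first condition matters, as in \cite{dA}.

A Levi subgroup $K\supset T$ of $M$ is \emph{balanced} if the normalizer of $W_K$ in $W_M$ fixes the same vectors of $\operatorname{Lie}T$ as $W_M$ does. For $M=\mathrm{SL}_n$, this says that the blocks of $K$ have equal size. We call $\cC$ \emph{primitive} if, for each resonance $(M,w)$, the only balanced Levi subgroup of $M$ contained in every ${}^{w_i}L_i$ is $T$. A datum dual to a primitive one is primitive.

\begin{thmx}\label{A}
Let $\cC$ and $\cC^\vee$ be dual primitive boundary data. Let $A\subset H^1(\Sigma,Z)$ be any subgroup and $A^\perp\subset H^1(\Sigma,\check Z)$ its annihilator under the cup product. Then
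\[[\cM^\cC(G)/A]_{st}=[\cM^{\cC^\vee}(\check G)/A^\perp]_{st}\quad\text{in }\KS.\]
\end{thmx}

For $A=F^{2g}$ this is \eqref{eq:conj}. Primitivity is automatic in the following situations.

\begin{corx}\label{B}
Let $\cC$ and $\cC^\vee$ have parabolic subgroups of the same types. The conclusion of Theorem \ref{A} holds in each of these cases.
\begin{enumerate}
\item The weights are zero and both data are generic in the sense of \cite{dA}. Thus the main theorem of \cite{dA} is true without a regular conjugacy class.
\item Some $P_i$ is a Borel subgroup and the data are dual. No genericity is required.
\item For both data, no sum $\sum_iw_i\theta_i$ lies in the span of the roots of a proper Levi subgroup. The eigenvalues on the two sides are arbitrary and unrelated.
\end{enumerate}
\end{corx}

In case (2) the stacks can be singular and have infinite stabilizers. Definition \ref{def:stringy} extends the stringy motive to them. For generic data we determine exactly when the conjecture holds.

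\begin{thmx}\label{C}
Let $G$ be simple and let $\cC$, $\cC^\vee$ be generic and dual. The following are equivalent:
\begin{enumerate}
\item the identity \eqref{eq:conj} holds for all $g$ and $F$;
\item $\cC$ is primitive;
\item $G$ is not of type $A$, or the sizes of all the blocks of $L_1,\dots,L_m$ have greatest common divisor one.
\end{enumerate}
\end{thmx}

The excluded cases contain the original setting of \cite{HT}, where mirror symmetry involves a gerbe. We do not prove a version of \eqref{eq:conj} twisted by a gerbe. Nor do we treat data that are neither generic nor primitive, or semisimple classes whose centralizers are not Levi subgroups.

Let us recall the closest earlier work. For Higgs bundles in type $A$, mirror symmetry was proved in \cite{GWZ} and lifted to classes of Chow motives in \cite{LW}. On the Betti side, \cite{dAM} proves the equality of stringy $E$-polynomials in type $A$ with one regular generic puncture. The cell decompositions of \cite{Mel,Su1,dA} all need a regular puncture. A. Mellit \cite{Mel} and T. Su \cite{Su2} remove it from their cohomological theorems by Springer theory. That argument takes an isotypic component for a Weyl group action on cohomology, an operation which is not available in $\KS$. We use a geometric argument instead, and obtain the following formula.

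\begin{thmx}\label{D}
Let $\cC$ be primitive, $r=\dim T$ and $d=(2g-2)\dim G+2\sum_i\dim N_i$. Write $q$ for the class of the affine line. Then
\[[\cM^\cC(G)/A]_{st}=q^{d/2}\sum_D n_D(A)\,\check n_D(A^\perp)\,(q-1)^{2z_D}\left(\frac{(q-1)^2}{q}\right)^{(g-1)r+b_D/2}.\]
Here $D$ runs over a finite list of labelled triangulations of $\Sigma$ that depends only on the Coxeter group $W$, the types of the $P_i$ and the resonances. The non-negative integers $n_D$, $\check n_D$, $z_D$ and $b_D$ are defined in Section \ref{sec:toric}.
\end{thmx}

In the first part we triangulate $\Sigma$, put a partial flag at each vertex and fix the relative positions along the edges. Our main tool, Theorem \ref{thm:reglue}, says that a flag can be refined by a neighbouring one without changing a normalized stringy motive. In the second part we iterate this until all flags have a common Levi subgroup $K$, remove the unipotent directions, and account for stability. Primitivity forces $K=T$. In the third part we compute the resulting toric pieces and compare them for $G$ and $\check G$.

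Several ingredients come from elsewhere. The refinement of one flag by another is that of B\'edard and Lusztig \cite{Lus}, and our subdivision of triangles is modelled on \cite{Deo,Mel}. Auxiliary punctures with trivial monodromy are used in \cite{Mel}. Section \ref{sec:levi} is a form of abelianization \cite{GMN,GK,IM}. The exchange of eigenvalues for weights in Section \ref{sec:stability} is inspired by \cite{CBV,Joy}. Two ideas are due to de Amorin \cite{dA}: fermionic shifts compensate for the loss of affine directions, and duality exchanges the automorphisms of a toric piece with its components. For the second, compare also \cite{DP}.

\part{Local systems with flags}

\section{Preliminaries}

\subsection{Conventions and notations}

We write $\bar G=G/Z$ and $\bar T=T/Z$. The root and weight lattices are $\Lambda\subset\Pi$, and the coroot and coweight lattices are $\Lambda^\vee\subset\Pi^\vee$. Thus $Z=\Pi^\vee/\Lambda^\vee$ and $\check Z=\Pi/\Lambda$. We identify $\fa=\Lambda^\vee\otimes\Q$ with its dual by the Killing form $(\ ,\ )$. We identify $H^1(\Sigma,-)$ with $H_1(\Sigma,-)$ by Poincar\'e duality. The subgroup $A$ is fixed throughout.

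Let $\Delta\subset W$ be the set of simple reflections. A \emph{flag} of type $I\subset\Delta$ is a conjugate $P$ of the standard parabolic subgroup $P_I$, and $N_P$ denotes its unipotent radical. A \emph{relative position} is a $G$-orbit of pairs of flags, or equivalently a double coset $W_IwW_J$. Its \emph{length} is the least length of an element of the double coset.

The \emph{projection} of a flag $Q$ to a flag $P$ is $\pr_P(Q)=(P\cap Q)N_P$. It is a flag with unipotent radical $(P\cap N_Q)N_P$. If $L_P$ and $L_Q$ are Levi subgroups of $P$ and $Q$ with a common maximal torus, then $L_P\cap L_Q$ is a Levi subgroup of $\pr_P(Q)$; see \cite[\S4]{BT}. If $w$ is minimal in $W_Iw$, then
\begin{equation}\label{eq:proj}
\pr_{P_I}({}^wP_J)=P_{I^+},\qquad W_{I^+}=W_I\cap wW_Jw^{-1}.
\end{equation}

We call $P$ and $Q$ \emph{aligned} if they have a common Levi subgroup $L$. Equivalently, $\pr_P(Q)=P$ and $\pr_Q(P)=Q$. In this case $P\cap Q=L\ltimes(N_P\cap N_Q)$. Two aligned maximal parabolic subgroups of a reductive group are equal or opposite. We call two flags \emph{adjacent} if they are aligned and are either equal or both maximal in a third flag.

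\subsection{Grothendieck ring of stacks}

We use the ring $\KS$ of \cite{Eke}. For an integer-valued constructible function $\phi$ on a constructible subset $\cX$ of a stack, put $\int_\cX q^\phi=\sum_j[\phi^{-1}(j)]q^j$.

If the reduced fiber of a representable morphism $\cX\to\cY$ over every field-valued point is an affine space of dimension $j$ over that field, then $[\cX]=q^j[\cY]$. Indeed, $\cY$ is stratified by quotients of varieties by general linear groups \cite{Kre}. This reduces the claim to varieties, where it follows by spreading out from generic points.

Let $S$ be a torus. An \emph{$S$-symmetry} of a point $x$ of a stack is a pair $\gamma=(t,\sigma)$, where $t\in\Aut(x)$ is semisimple and $\sigma:S\to\Aut(x)$ is a homomorphism commuting with $t$. A superscript $\gamma$ denotes the fixed points of the diagonalizable group that they generate. Let $I_S\cX$ be the set of pairs $(x,\gamma)$. For $\cX=[X/H]$, it is a disjoint union, over the conjugacy classes of $\sigma$, of constructible subsets of the inertia stacks of $[X^\sigma/H^\sigma]$. For $S=1$ we write $I\cX$. Non-trivial tori $S$ are only needed to deal with non-zero weights.

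\begin{lem}\label{lem:torsor}
Let $f:\cX\to\cY$ be a torsor under a smooth unipotent group scheme $\cU\to\cY$. Let $\phi$ be a constructible function on a constructible subset $\mathcal Z\subset I_S\cY$ of finite type. Then
\[\int_{f^{-1}\mathcal Z}q^{\phi}=\int_{\mathcal Z}q^{\phi+\dim\cU^\gamma}.\]
\end{lem}
\begin{proof}
The fiber of $I_S\cX\to I_S\cY$ over $(y,\gamma)$ is $\cX_y^\gamma$. It is geometrically non-empty, because the first cohomology of a diagonalizable group with coefficients in a unipotent group is trivial. So it is a torsor under the unipotent group $\cU_y^\gamma$. In characteristic zero such a torsor is an affine space over the field of definition.
\end{proof}

\subsection{Instability}

Let a connected reductive group $H$, with an invariant rational inner product on cocharacters, act on a variety $X$ that is projective over an affine variety. Fix an ample rational linearization. When $\lim_{s\to0}\nu(s)x$ exists, let $\operatorname{wt}(x,\nu)$ be the Hilbert--Mumford weight, with the sign for which semistability means that all weights are non-positive. For a rational cocharacter $\lambda$, let $H^\lambda\subset P(\lambda)$ be its centralizer and its attracting parabolic subgroup.

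\begin{thm}[{\cite{Kem}, \cite[\S\S12--13]{Kir}; see \cite[\S2.1]{HL}}]\label{thm:KN}
Let $Z_\lambda\subset X^\lambda$ be the locus that is semistable for $H^\lambda$ and the weight $\operatorname{wt}-(\lambda,-)$. Let $Y_\lambda$ be the set of points whose limit under $\lambda$ lies in $Z_\lambda$. As $\lambda$ runs over conjugacy classes, the sets $HY_\lambda$ form a finite partition of $X$ into locally closed subsets, and $H\times^{P(\lambda)}Y_\lambda\to HY_\lambda$ is bijective.
\end{thm}

The statement is preserved by pullback along a proper equivariant morphism. So it also holds for the pullback of an ample linearization along such a morphism.

\section{Stringy motives}

Let $\cC$ be a boundary datum. Consider the smooth variety
\[\tilde R=G^{2g}\times\prod_{i=1}^m\{(z_i,g_iP_i)\in G\times G/P_i:g_i^{-1}z_ig_i\in c_iN_i\}\]
with the map $\rho=[x_1,y_1]\cdots[x_g,y_g]z_1\cdots z_m$ to $G$. Put $R=\rho^{-1}(1)$ and $\cR=[R/(\bar G\times A)]$, where $A\subset Z^{2g}$ acts by multiplication on $G^{2g}$. The \emph{degree} of a cocharacter $\nu$ that fixes a point is
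\[\deg\nu=\sum_i\langle\theta_i,g_i^{-1}\nu g_i\rangle.\]
A point $x\in R$ is \emph{semistable} if $\deg\nu\leq0$ at $\lim_{s\to0}\nu(s)x$ whenever this limit exists. The degree is the Hilbert--Mumford weight pulled back along the proper map $R\to G^{2g+m}\times\prod_iG/P(\theta_i)$. We define
\[\cM^\cC(G)/A=[R^{ss}/(\bar G\times A)].\]
If $\theta=0$, then $R^{ss}=R$. If $L_i$ is the centralizer of $c_i$, then $N_i$ acts simply transitively on $c_iN_i$ by conjugation, so the $i$-th factor of $\tilde R$ is the conjugacy class of $c_i$. This recovers the stacks of \cite{dA}.

For a symmetry $\gamma$ of a point of $\cR$, let
\begin{equation}\label{eq:delta}
\delta(\gamma)=(g-1)\dim\g^\gamma+\sum_i\dim\fn_i^\gamma,
\end{equation}
where $\fn_i$ is the Lie algebra of the unipotent radical of the $i$-th flag. As virtual representations of the stabilizer of $x$,
\begin{equation}\label{eq:tangent}
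T_x\tilde R-2\g=(2g-2)\g+\sum_i(\fn_i+\fn_i^*).
\end{equation}
Thus $2\delta$ is the expected dimension of the inertia stack, and $2\delta(1)=d$.

\begin{Def}\label{def:stringy}
The \emph{stringy motive} of $\cM=\cM^\cC(G)/A$ is $[\cM]_{st}=\int_{I\cM}q^{d/2-\delta}$.
\end{Def}

The second part of the next lemma shows that this agrees with \cite{dA} for generic data.

\begin{lem}\label{lem:smooth}
\begin{enumerate}
\item For $x\in R$, the cokernel of $d\rho_x$ is dual to the Lie algebra of the stabilizer of $x$.
\item If $\cC$ is generic, then $\cM$ is a smooth Deligne--Mumford stack and $d/2-\delta$ is half the codimension of the corresponding component of its inertia stack.
\end{enumerate}
\end{lem}
\begin{proof}
Vary the $x_j$ and $y_j$, and conjugate each pair $(z_i,g_iP_i)$. The orthogonal of the image of these variations is the common centralizer in $\g$ of the $x_j,y_j,z_i$, by the usual computation \cite{Gol,HLRV}. An element of this centralizer is orthogonal to the variations of $z_i$ along $\fn_i$ if and only if it lies in $\fn_i^\perp$, the Lie algebra of the $i$-th flag. This proves (1).

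For (2), suppose that a semistable point has a limit of degree zero under a dominant cocharacter $\nu\neq0$ of $T$. Let $M$ be the centralizer of $\nu$. The limit has monodromy in $M$ and flags in $Mw_iP_i$ for some $w_i$. The relation $\rho=1$ gives $\prod{}^{w_i}c_i\in[M,M]$. Each fundamental coweight $\omega$ occurring in $\nu$ also has a limit, of degree $(\sum w_i\theta_i,\omega)\leq0$. Since $\deg\nu=0$, all these degrees vanish. So $(M,w)$ is a resonance with $M\neq G$, a contradiction. Hence semistable points are stable and have finite stabilizers. The claim follows from (1) and \eqref{eq:tangent}.
\end{proof}

A \emph{sector} is a pair $\tau=(S,\mu)$ of a subtorus $S\subset\bar T$ and a rational cocharacter $\mu$ of $S$. Let $I_\tau\cR\subset I_S\cR$ be the locus where $\sigma$ is conjugate in $\bar G$ to the inclusion of $S$, and $\deg(\sigma\nu)=(\mu,\nu)$ for every cocharacter $\nu$ of $S$. The \emph{normalized motive} is
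\[\langle\cR\rangle_\tau=\int_{I_\tau\cR}q^{-\delta}.\]
We omit $\tau$ for the trivial sector $(1,0)$.

\section{Diagrams and regluing}

\subsection{Diagrams}

\begin{Def}
A \emph{diagram} $D$ consists of
\begin{itemize}
\item[-] a simplicial triangulation $(\sV,\sE,\sF)$ of $\Sigma$ with the $p_i$ among its vertices,
\item[-] a type $I_v\subset\Delta$ for each vertex, such that $P_{I_v}\subset P_i$ if $v=p_i$, and
\item[-] for each edge $vv'$, a relative position of flags of types $I_v$ and $I_{v'}$, called its label.
\end{itemize}
\end{Def}

Put $c_v=c_i$ if $v=p_i$, and $c_v=1$ otherwise. Consider $G$-local systems on $\Sigma\setminus\sV$ with a flat flag of type $I_v$ near each $v$, such that the monodromy around $v$ equals $c_v$ in the Levi quotient of the flag. Require that the flags at the ends of each edge, compared by parallel transport along it, have the prescribed position. Such objects, trivialized at a base point, form a variety $R(D)$. Let $\cR(D)=[R(D)/(\bar G\times A)]$.

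We define $\delta$ by \eqref{eq:delta}, now summing over all vertices. Degrees and sectors are defined as before. Put
\[\langle D\rangle_\tau=\int_{I_\tau\cR(D)}q^{-\delta}.\]
Inserting a vertex of type $\Delta$ in a face and joining it to the three corners changes neither $\cR(D)$ nor $\delta$.

We will use a second presentation. Orient the edges and trivialize the local system over every face. We obtain a triple of flags for each face, and an element $g_e\in G$ for each edge. It carries the two flags at the ends of $e$ in the right face to those in the left face. The monodromy around $v$ is the ordered product of the $g_e^{\pm1}$ over the edges at $v$. Let $\hat R(D)$ be the variety of these data.

The group $G^\sF$ changes the trivializations. Let $\tilde A\subset Z^\sE$ be the group of $1$-cycles whose class lies in $A$. A cycle $\xi$ acts by $g_e\mapsto\xi_eg_e$, which twists the local system by the class of $\xi$. An element $z\in Z^\sF$ acts in the same way as its boundary $\partial z$. For subgroups $Z\subset H_f\subset G$, set
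\[\cG(H_f)=\Bigl(\prod_{f\in\sF}H_f\times\tilde A\Bigr)\Big/\{(z,\partial z^{-1}):z\in Z^\sF\}.\]
Let $f_0$ be the face containing the base point. The normal subgroup $G^{\sF\setminus f_0}$ of $\cG(G)$ acts freely on $\hat R(D)$ with quotient $R(D)$, and $\cG(G)/G^{\sF\setminus f_0}=\bar G\times A$. Hence
\begin{equation}\label{eq:gauge}
\cR(D)=[\hat R(D)/\cG(G)].
\end{equation}

\subsection{Regluing}

Let $e=vv'$ be an edge of $D$ and let $J\supset I_{v'}$. For a pair $(P,P')$ in the position prescribed by $e$, let $Q\supset P'$ be the flag of type $J$, and let $P^+=\pr_P(Q)$. The type $I^+$ of $P^+$ and the position of $(P^+,P')$ are determined by the label, through \eqref{eq:proj}.

A \emph{refinement} of $D$ at $v$ by $(e,J)$ is a diagram obtained as follows. Replace $I_v$ by $I^+$, label $e$ by the position of $(P^+,P')$, and label each other edge at $v$ by any position lying over its old label.

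\begin{thm}\label{thm:reglue}
For every sector, $\langle D\rangle_\tau=\sum_{D'}\langle D'\rangle_\tau$, where $D'$ runs over the refinements of $D$ at $v$ by $(e,J)$.
\end{thm}
\begin{proof}
The varieties $\hat R(D')$ stratify a variety $X^+$, in which only the old labels are imposed on the other edges at $v$. For $x\in X^+$, read the flags $P^+\subset P$ and $P'\subset Q$ in the left face of $e$. Let $m_x\in P^+$ be the monodromy around $v$, based in that face. Let $c\in P/N_P$ be the central element defined by $c_v$. Then $m_x\in cN_{P^+}$ modulo $N_P$.

Let $X\subset X^+$ be the locus where $m_x=c$ in $P/N_P$. Forgetting $P^+$ identifies $X$ with $\hat R(D)$. Indeed, $P^+$ is determined by $(P,P')$, and a monodromy that is central in $P/N_P$ preserves every flag contained in $P$.

Let $\cU\to X^+$ be the equivariant unipotent group scheme with fiber $P\cap N_Q$. This group lies in both $N_{P^+}$ and $N_{P'}$. So replacing $g_e$ by $ug_e$, for $u\in\cU_x$, gives another point $ux\in X^+$ with the same flags in every face. Orienting $e$ suitably, we have $m_{ux}=um_x$. The equivariant involution $(x,u)\mapsto(ux,u^{-1})$ of $\cU$ identifies $\cU|_X$ with
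\[X'=\{(x,u)\in\cU:um_x=c\text{ in }P/N_P\}.\]
Since $N_{P^+}=\cU_xN_P$, the projection $X'\to X^+$ is a torsor under $\cU\cap N_P$.

Let $\delta$ and $\delta^+$ be the functions \eqref{eq:delta} formed with $P$ and with $P^+$ at $v$. These functions, the sector of a symmetry $\gamma$ and $\dim\cU^\gamma$ depend only on $\gamma$ and the flags in the faces. They are therefore preserved by the involution. Applying Lemma \ref{lem:torsor} to $\cU|_X\to X$ and to $X'\to X^+$ gives
\[\langle D\rangle_\tau=\int_{I_\tau[X^+/\cG(G)]}q^{-\delta-\dim\cU^\gamma+\dim(\cU\cap N_P)^\gamma}.\]
As $\cU/(\cU\cap N_P)\simeq N_{P^+}/N_P$, the exponent is $-\delta^+$.
\end{proof}

\part{Decomposition of the stringy motive}

\section{Reduced diagrams}

A diagram is \emph{reduced} if all its labels are aligned and every face has a side whose label is adjacent.

\begin{thm}\label{thm:reduce}
There is a finite list $\cD$ of reduced diagrams, depending only on $(W,\Delta)$, $g$ and the types of the $P_i$, such that
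\[\langle\cR\rangle_\tau=\sum_{D\in\cD}\langle D\rangle_\tau\]
for every $G$ with Coxeter system $(W,\Delta)$ and all $c_i$, $\theta_i$, $A$ and $\tau$.
\end{thm}
\begin{proof}
Choose a triangulation and give type $\Delta$ to the unmarked vertices. Stratifying by the labels writes $\langle\cR\rangle_\tau$ as a sum over diagrams. We modify the terms by two operations, using Theorem \ref{thm:reglue}.

\emph{Aligning.} If an edge is not aligned, then the flag at one end is strictly refined by the projection of the other. Perform this refinement. It decreases $\sum_v|I_v|$, so after finitely many steps all edges are aligned. Then $|I_v|$ does not depend on $v$, and we call it the \emph{rank} of the diagram.

\emph{Subdividing.} Suppose that all edges are aligned. Call a face \emph{long} if it has no adjacent side. The \emph{size} of the diagram is the sum, over the long faces, of the least length of a side. Let $v_0v_1v_2$ be a long face and $v_1v_2$ a side of least length. Represent its label by $(P_I,{}^wP_{I'})$ with $w$ minimal. Then $w\neq1$, so we can choose $s\in\Delta$ with $sw<w$. Necessarily $s\notin I$. Put $J=I\cup\{s\}$.

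Insert a vertex $v$ of type $\Delta$ in the face. Refine it by $(vv_1,J)$ and then by $(vv_2,I')$. Write $w=w'w''$ with $w'\in W_J$ and $w''$ minimal in $W_Jw$. In the face $v_1vv_2$, the three flags are then simultaneously conjugate to
\[P_I,\qquad\pr_{P_J}({}^wP_{I'})={}^{w'}P_{I^+},\qquad{}^wP_{I'}.\]
We discard the diagrams with other labels on this face, since their stacks are empty for every $G$. The three flags have the common Levi subgroup $L_I$, and the first two are maximal in $P_J$. So $v_1v$ is adjacent, and $vv_2$ is aligned of length at most $\ell(w'')<\ell(w)$.

If $vv_0$ is aligned, then the new diagram has the same rank and smaller size, since only $v_0vv_2$ can be long among the three new faces. Otherwise, aligning leads to diagrams of smaller rank. By induction on rank and size, the process ends with reduced diagrams. Every choice was made in terms of $(W,\Delta)$.
\end{proof}

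\begin{rmk}\label{rmk:follow}
By the inclusion $X\subset X^+$ in the proof of Theorem \ref{thm:reglue}, each point of $R$ gives a point of $R(D)$ for some $D\in\cD$. It has the same local system, and its flags arise from the original ones by parallel transport, coarsening and projection.
\end{rmk}

\section{Reduction to a Levi subgroup}\label{sec:levi}

In this section $D$ is reduced and \emph{admissible}, meaning that the labels of each face are realized by some triple of flags. If $D$ is not admissible, then $\cR(D)$ is empty.

Choose a maximal tree in the $1$-skeleton $\Gamma$. Since all edges are aligned, there are $w_v\in W$ such that the flags $P_v={}^{w_v}P_{I_v}$ have a common Levi subgroup $K\supset T$ and have the prescribed positions along the tree. For each edge $vv'$ there is an element $w_{vv'}\in W$ normalizing $K$, unique modulo $W_K$, such that the \emph{standard pair} $(P_v,{}^{w_{vv'}}P_{v'})$ has the prescribed position. On the tree we take $w_{vv'}=1$.

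Let $W_D$ be the group generated by $W_K$ and the $w_{vv'}$. Let $M=M_D$ be the centralizer of $\fa^{W_D}$ in $G$. Then $W_D\subset W_M$ and $\fa^{W_M}=\fa^{W_D}$. In particular, $K$ is balanced in $M$. We write $w_i=w_{p_i}$ and $w_D=(w_1,\dots,w_m)$, so that $K\subset{}^{w_i}L_i$ for all $i$.

\subsection{Faces}

Number the vertices of a face $f$ as $v_0,v_1,v_2$, with $v_1v_2$ adjacent, and abbreviate $w_{v_jv_k}$ to $w_{jk}$. Using the action of $G$, we may assume that the first two flags are $Q_0={}^{w_{10}}P_{v_0}$ and $Q_1=P_{v_1}$. Their stabilizer is $K\ltimes U_f$, where $U_f=N_{Q_0}\cap N_{Q_1}$. Let $X_f$ be the variety of possible third flags $Q_2$.

\begin{lem}\label{lem:faces}
After possibly exchanging $v_1$ and $v_2$, one of the following holds.
\begin{enumerate}
\item The face is \emph{flat}: $X_f$ is the point ${}^{w_{12}}P_{v_2}$, and $w_{10}w_{02}w_{21}\in W_K$. We put $N_f=1$.
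\item The face is \emph{branched}: there is a Levi subgroup $L\subset M$ in which $K$ is a maximal Levi subgroup, and $w_{10}w_{02}w_{21}\in W_L\setminus W_K$. The map $u\mapsto{}^{uw_{12}}P_{v_2}$ identifies a $K$-stable open subset of $N_f=L\cap N_{Q_1}$ with $X_f$.
\end{enumerate}
In both cases $U_f\subset N_{Q_2}$, and the pair of flags on each side is $M$-conjugate to the standard pair. For a side $e$, let $U_e$ be the intersection of the unipotent radicals of its two flags. If $\gamma$ is a diagonalizable subgroup of $K/Z$ that fixes $Q_2$, then
\begin{equation}\label{eq:face}
\sum_{e\subset f}\dim U_e^\gamma-2\dim U_f^\gamma=\dim N_{Q_1}^\gamma-\dim N_f^\gamma.
\end{equation}
\end{lem}
\begin{proof}
If $Q_1=Q_2$, the face is flat. Otherwise $Q_1$ and $Q_2$ are maximal in a flag $Q$, which is determined by $Q_1$ and the label. Let $L\supset K$ be its Levi subgroup, and let $Q_3=\pr_Q(Q_0)$. A common Levi subgroup of $Q_0$ and $Q_j$, for $j=1,2$, is also one of $Q_3$. Hence the images $\bar Q_1,\bar Q_2,\bar Q_3$ in $L$ are pairwise equal or opposite.

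The group $Q\cap Q_0$ acts on the flags contained in $Q$ through its image $\bar Q_3$. So prescribing the position of $(Q_0,Q_j)$ amounts to prescribing that of $(\bar Q_3,\bar Q_j)$. Exchanging $v_1$ and $v_2$ if necessary, we may assume that $\bar Q_1$ is opposite to $\bar Q_3$. Then $Q_3={}^{w_{12}}P_{v_2}$ and
\[U_f\subset N_{Q_1}\cap N_{Q_3}=N_Q\subset N_{Q_2}.\]
If the label of $v_0v_2$ says that $Q_2=Q_3$, then all three flags contain $K$. The face is flat, by the uniqueness of the $w_{jk}$ modulo $W_K$, and its sides are $W_D$-conjugate to the standard pairs.

Otherwise $X_f$ is the set of $\bar Q_2$ opposite to both $\bar Q_1$ and $\bar Q_3$. It is open in the free $N_f$-orbit of $\bar Q_3$. The pair $(Q_1,Q_2)$ is $L$-conjugate to $(Q_1,Q_3)$, and $(Q_0,Q_2)$ is $L$-conjugate to $(Q_0,Q_1)$. In particular $Q_1={}^{w_{10}w_{02}}P_{v_2}$. So $w_{10}w_{02}w_{21}$ takes $Q_3$ to $Q_1$, and these two flags are distinct and $L$-conjugate. This element therefore lies in $W_L\setminus W_K$. It also lies in $W_M$, so $L\cap M$ is strictly larger than $K$. Thus $L\subset M$.

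We turn to \eqref{eq:face}. For a flat face, decompose $\g$ under the connected center of $K$. For each pair $\pm a$ of non-zero weights, $\g_a^\gamma$ and $\g_{-a}^\gamma$ have the same dimension, and each of the three flags contains exactly one of $\g_a$ and $\g_{-a}$. If all three make the same choice, the pair is counted $3-2=1$ times on the left. If not, it is counted $1-0=1$ times. For a branched face, $U_{v_1v_2}=N_Q$, and the two other groups $U_e$ both equal $N_{Q_0}\cap N_Q=U_f$. This gives \eqref{eq:face} in both cases.
\end{proof}

\subsection{Gluing the faces}

Let $X\subset\hat R(D)$ be the locus where the flags $Q_0$ and $Q_1$ of every face are normalized as above. By \eqref{eq:gauge}, $\cR(D)=[X/\cG(K\ltimes U_f)]$. Form $U_e$ with the flags in the left face of $e$. The group scheme $\prod_eU_e$ over $\prod_fX_f$ acts freely on $X$ by left multiplication on the $g_e$, because it does not affect the monodromies modulo unipotent radicals. Let $\bar X$ be the quotient. It is a closed subvariety of a $K^\sE$-bundle over $\prod_fX_f$. Put
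\[\cY_D=[\bar X/\cG(K)].\]
Degrees and sectors make sense for $\cY_D$, since they only involve the flags in the faces. Let $\fk$ be the Lie algebra of $K$.

\begin{thm}\label{thm:levi}
For every sector,
\[\langle D\rangle_\tau=\int_{I_\tau\cY_D}q^{-\bar\delta},\qquad\bar\delta(\gamma)=(g-1)\dim\fk^\gamma+\frac12\sum_f\dim N_f^\gamma.\]
The center of $M$, embedded diagonally in $K^\sF$, acts trivially on $\bar X$. If $\bar X$ is non-empty, then $\prod_v{}^{w_v}c_v\in[M,M]$.
\end{thm}
\begin{proof}
The maps
\[\cR(D)\longleftarrow[X/\cG(K)]\longrightarrow\cY_D\]
are torsors under the group schemes defined by $\prod_fU_f$ and $\prod_eU_e$. By Lemma \ref{lem:torsor}, the formula holds with $\delta+\sum_f\dim U_f^\gamma-\sum_e\dim U_e^\gamma$ in place of $\bar\delta$.

The Levi quotients of two aligned flags are canonically isomorphic. So the dimension $\dim\fk^\gamma$ of their $\gamma$-invariants is the same at every vertex, and so is $j=\dim\fn_v^\gamma=\frac12(\dim\g^\gamma-\dim\fk^\gamma)$. Since $|\sF|=2|\sV|+4g-4$, we have $\delta=(g-1)\dim\fk^\gamma+\frac12|\sF|j$. Summing \eqref{eq:face} over the faces gives
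\[\sum_e\dim U_e^\gamma-\sum_f\dim U_f^\gamma=\frac12|\sF|j-\frac12\sum_f\dim N_f^\gamma.\]
This proves the formula.

By Lemma \ref{lem:faces}, every point of $\bar X$ has a representative with all $g_e\in M$. Moreover, the flag at the corner $v$ of $f$ is conjugate to $P_v$ by an element $h_{f,v}\in[M,M]$. Hence the center of $M$ fixes the point. The monodromy around $v$, conjugated into $P_v$, is a product of elements $h_{f,v}^{-1}g_e^{\pm1}h_{f',v}$ of $M\cap P_v$. Its image in $M/[M,M]$ is that of ${}^{w_v}c_v$. Each $g_e$ occurs with opposite signs at the two ends of $e$, so the product of these images is trivial.
\end{proof}

\section{Stability}\label{sec:stability}

For an admissible reduced diagram, let $\lambda_D$ be the orthogonal projection of $\sum_iw_i\theta_i$ to $\fa^{W_D}$. It vanishes if and only if $\sum_iw_i\theta_i\in\Q\Phi_M$.

\begin{thm}\label{thm:stability}
For every boundary datum,
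\[[\cM^\cC(G)/A]_{st}=q^{d/2}\sum_D\langle D\rangle,\]
where $D$ runs over the admissible diagrams in $\cD$ for which $(M_D,w_D)$ is a resonance.
\end{thm}

For $\theta=0$ this already follows from Theorems \ref{thm:reduce} and \ref{thm:levi}. In general, regluing does not preserve semistability. We will show instead that the two sides satisfy the same recursion.

Let $\tau=(S,\mu)$ be a sector and $H$ the centralizer of $S$ in $\bar G$. Let $R^\tau\subset R^S$ be the open and closed subset where $\deg=(\mu,-)$ on the cocharacters of $S$. Then $I_\tau\cR=I[R^\tau/(H\times A)]$. Let $\langle\cR\rangle_\tau^{ss}$ be the contribution to $\langle\cR\rangle_\tau$ of the points that are semistable for $H$ and the weight $\deg-(\mu,-)$.

For $\lambda\in\fa$ orthogonal to the cocharacters of $S$, put $\tau+\lambda=(S\cdot\operatorname{im}\lambda,\mu+\lambda)$. In the next two lemmas, $\lambda$ runs over such vectors modulo the Weyl group of $H$. Only finitely many terms are non-zero.

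\begin{lem}\label{lem:HN}
We have $\langle\cR\rangle_\tau=\sum_\lambda\langle\cR\rangle^{ss}_{\tau+\lambda}$.
\end{lem}
\begin{proof}
Apply Theorem \ref{thm:KN} to $H$ acting on $R^\tau$ with the weight $\deg-(\mu,-)$. On $Z_\lambda$, semistability gives $\deg=(\mu+\lambda,-)$ on the cocharacters of $S\cdot\operatorname{im}\lambda$. So $Z_\lambda$ is empty unless $\lambda$ is orthogonal to $S$, and in that case it is the semistable locus of $R^{\tau+\lambda}$. Consider
\[[Y_\lambda/(P(\lambda)\times A)]\longleftarrow[Y_\lambda/(H^\lambda\times A)]\longrightarrow[Z_\lambda/(H^\lambda\times A)].\]
Take a point $z\in Z_\lambda$ with a semisimple automorphism $t\in H^\lambda\times A$, and let $\gamma$ be the resulting $S$-symmetry. A subscript $+$ will denote the part of positive $\lambda$-weight. The left arrow is a torsor under the unipotent radical of $P(\lambda)$, whose fixed part has dimension $\dim\g^\gamma_+$.

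On inertia, the fiber of the right arrow over $(z,t)$ is the set of points of $R^\gamma$ attracted to $z$. The map $\rho$ sends the attracting set of $z$ in $\tilde R^\gamma$ to the attracting set of $1$ in $G^\gamma$. Both are affine spaces, and our fiber is the preimage of $1$. The stabilizer of $z$ in $H$ lies in $P(\lambda)$, so its Lie algebra has no negative $\lambda$-weights. By Lemma \ref{lem:smooth}(1), the differential $(T_z\tilde R)^\gamma_+\to\g^\gamma_+$ is surjective.

The fiber is thus affine, smooth at $z$, and contracted to $z$ by $\lambda$. A positively graded algebra over a field that is regular at its irrelevant ideal is a polynomial algebra. So the fiber over any field-valued point is an affine space, of dimension $\dim(T_z\tilde R)^\gamma_+-\dim\g^\gamma_+$. The function $\delta(\gamma)$ is constant on it.

By Lemma \ref{lem:torsor}, the stratum therefore contributes the integral over $I[Z_\lambda/(H^\lambda\times A)]$ of $q$ to the power
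\[-\delta(\gamma)+\dim(T_z\tilde R-2\g)^\gamma_+.\]
The representation \eqref{eq:tangent} is self-dual. So this exponent is $-\delta(\gamma')$, where $\gamma'$ is generated by $\gamma$ and $\lambda$. The contribution is $\langle\cR\rangle^{ss}_{\tau+\lambda}$.
\end{proof}

By Theorem \ref{thm:levi}, $\lambda_D$ defines a central rational cocharacter of $\Aut(y)$ for every point $y$ of $\cY_D$. Let $\langle D\rangle'_\tau$ be the integral of $q^{-\bar\delta}$ over the part of $I_\tau\cY_D$ where $\sigma\mu=\lambda_D$.

\begin{lem}\label{lem:HND}
We have $\langle D\rangle_\tau=\sum_\lambda\langle D\rangle'_{\tau+\lambda}$.
\end{lem}
\begin{proof}
A torus in $\Aut(y)$ fixes a point of $X$ above $y$, as in Lemma \ref{lem:torsor}. So it embeds in $\bar G$ through the face $f_0$. A cocharacter $\nu$ of $\Aut(y)$ induces at each vertex a rational cocharacter of $K/[K,K]$, which we view as a vector $\nu_v\in\fa^{W_K}$. Along an edge, $\nu_v=w_{vv'}\nu_{v'}$. Hence all $\nu_v$ equal one vector $\bar\nu\in\fa^{W_D}$, and
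\begin{equation}\label{eq:deg}
\deg\nu=\Bigl(\sum_iw_i\theta_i,\bar\nu\Bigr)=(\lambda_D,\bar\nu)=(\lambda_D,\nu).
\end{equation}

Let $(y,t,\sigma)\in I_\tau\cY_D$. Conjugate in $\bar G$ so that $\sigma$ becomes the inclusion and $\lambda_D$ becomes a vector $\mu+\lambda\in\fa$. Then $\lambda$ is well defined modulo the Weyl group of $H$, and it is orthogonal to $S$ by \eqref{eq:deg}. There is a unique extension $\sigma'$ of $\sigma$ to $S\cdot\operatorname{im}\lambda$ with $\sigma'(\mu+\lambda)=\lambda_D$. It commutes with $t$, and lies in the sector $\tau+\lambda$ by \eqref{eq:deg}. Restriction to $S$ is inverse to this construction. The function $\bar\delta$ is unchanged, because $\lambda_D$ acts trivially on $\fk$ and on each $N_f\subset M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Theorem \ref{thm:reduce} and the two lemmas give
\[\sum_\lambda\langle\cR\rangle^{ss}_{\tau+\lambda}=\sum_\lambda\sum_D\langle D\rangle'_{\tau+\lambda},\]
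where $D$ runs over the admissible diagrams in $\cD$. For $\lambda\neq0$, the torus of $\tau+\lambda$ is larger than $S$. By descending induction on $\dim S$, we get $\langle\cR\rangle^{ss}_\tau=\sum_D\langle D\rangle'_\tau$.

Take the trivial sector. The left side is $q^{-d/2}[\cM^\cC(G)/A]_{st}$. The right side is the sum of the $\langle D\rangle$ with $\lambda_D=0$. By Theorem \ref{thm:levi}, such a term vanishes unless $(M_D,w_D)$ is a resonance.
\end{proof}

\part{Motivic Mirror Symmetry}

\section{Toric diagrams}\label{sec:toric}

An admissible reduced diagram is \emph{toric} if $K=T$, that is, if all its flags are Borel subgroups. Fix such a diagram $D$. Let $b_D$ be the number of branched faces and $z_D=\dim\fa^{W_D}$. For a branched face, $N_f$ is the root subgroup of a root $\alpha_f$.

The elements $w_{vv'}$ define a $W$-local system on $\Gamma$. Write $w_\ell\in W_D$ for its holonomy along a loop $\ell$. By Lemma \ref{lem:faces}, the holonomy is trivial around a flat face and is the reflection in $\alpha_f$ around a branched face. Define
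\[E_D=\Lambda^\vee\Big/\Bigl(\sum_{w\in W_D}(w-1)\Lambda^\vee+\sum_{f\text{ branched}}\Z\alpha_f^\vee\Bigr)\]
and
\[h:H_1(\Sigma,Z)\to E_D,\qquad\ell\otimes y\mapsto(w_\ell-1)y\quad(y\in\Pi^\vee).\]
This is well defined. Indeed, $(w-1)y\in\Lambda^\vee$, and the identity $ww'-1=(w-1)+(w'-1)+(w-1)(w'-1)$ gives additivity in $\ell$. The expression vanishes in $E_D$ if $y\in\Lambda^\vee$ or if $\ell$ bounds a face. The elements $(w-1)y$ and $\alpha_f^\vee$ are torsion in the coinvariants of $\Lambda^\vee$, so $E_D/h(A)$ has rank $z_D$.

Let $n_D(A)$ be the order of the torsion subgroup of $E_D/h(A)$. Replacing coroots and coweights by roots and weights, we define in the same way $\check E_D$, $\check h:H_1(\Sigma,\check Z)\to\check E_D$ and $\check n_D(A^\perp)$.

\begin{thm}\label{thm:toric}
If $D$ is toric and $\prod_i{}^{w_i}c_i\in[M_D,M_D]$, then
\[\langle D\rangle=n_D(A)\,\check n_D(A^\perp)\,(q-1)^{2z_D}\left(\frac{(q-1)^2}{q}\right)^{(g-1)r+b_D/2}.\]
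\end{thm}
\begin{proof}
For a branched face, $X_f=N_f\setminus\{1\}$ is a single $T$-orbit. So we may replace $X_f$ by a point and $T$ by the stabilizer $T_f=\ker\alpha_f$. For a flat face, put $T_f=T$. We keep the name $\bar X$, so that $\cY_D=[\bar X/\cG(T_f)]$. Every automorphism acts trivially on $\ft$ and on each $N_f$. Hence $\bar\delta=(g-1)r+b_D/2$ is constant, and it remains to compute $[I\cY_D]$.

\emph{The variety $\bar X$.} Modulo $U_e$, the element $g_e$ varies in a $T$-torsor. Moving it by $t\in T$, for $e=vv'$, multiplies the monodromy at $v$ by $t$ and the monodromy at $v'$ by ${}^{w_{v'v}}t^{-1}$. So $\bar X$ is a fiber of a translate of the boundary map
\[\partial:T^\sE\to T^\sV\]
of $\Gamma$ with coefficients in the local system $T$. The product map identifies $\coker\partial$ with the coinvariants of $W_D$ on $T$, that is, with $M/[M,M]$.

The families $({}^{w_v}c_v)\in T^\sV$ with non-empty fiber form a coset of $\operatorname{im}\partial$. The proof of Theorem \ref{thm:levi}, which applies to arbitrary $c_v\in T$, shows that this coset is $\operatorname{im}\partial$ itself. Thus $\bar X$ is a torsor under $C=H_1(\Gamma,T)$. The diagonalizable group $\cG(T_f)$ acts through a homomorphism $\phi:\cG(T_f)\to C$. It sends $t\in T_f$ to the boundary of $f$ with coefficient $t$, and it is the inclusion on $\tilde A$.

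We have $I\cY_D\simeq\ker\phi\times[C/\cG(T_f)]$. Embed $\cG(T_f)$ in a torus $T'$. The class of $[C/\cG(T_f)]$ is that of the diagonalizable group $(C\times T')/\cG(T_f)$ divided by $[T']$. It follows that
\[[I\cY_D]=|\pi_0(\ker\phi)|\,|\pi_0(\coker\phi)|\,(q-1)^{\dim\coker\phi}.\]

\emph{Components.} The exponential sequence $0\to\Lambda^\vee\to\ft\to T\to1$ identifies $\pi_0(C)$ with the torsion subgroup of $H_0(\Gamma,\Lambda^\vee)=\Lambda^\vee/\sum_w(w-1)\Lambda^\vee$. Up to a global sign, a loop $\ell$ with coefficient $\exp y$ goes to $(w_\ell-1)y$. For a branched face, $T_f=\{\exp y:\alpha_f(y)\in\Z\}$, so its image is generated by $\alpha_f^\vee$. For a flat face $T_f$ is connected. Modulo the $\alpha_f^\vee$, the image of $\tilde A$ is $h(A)$. Hence $|\pi_0(\coker\phi)|=n_D(A)$.

\emph{Automorphisms.} An element $((t_f),\xi)$ lies in $\ker\phi$ if and only if, on each edge $e$, the sections of $T$ defined by the two neighbouring faces differ by $\xi_e$. The $t_f$ then glue modulo $Z$ to an element $\bar t\in\bar T^{W_D}$ killed by all $\alpha_f$. Since $\bar T=\Hom(\Lambda,\C^\times)$, this is an element of $\Hom(\check E_D,\C^\times)$.

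Conversely, such a $\bar t$ can be lifted on each face, uniquely up to $Z^\sF$, and the lifts determine a cycle $\xi$. Up to sign, its class in $H^1(\Sigma,Z)$ is that of the $Z$-torsor of lifts of $\bar t$. This torsor has monodromy ${}^{w_\ell}t\,t^{-1}$ along $\ell$, for any lift $t$. For a weight $\chi$,
\[\chi({}^{w_\ell}t\,t^{-1})=\bar t\bigl((w_\ell^{-1}-1)\chi\bigr)=\bar t\bigl(\check h(\ell\otimes\chi)\bigr)^{-1}.\]
So $\xi\in\tilde A$ if and only if $\bar t$ kills $\check h(A^\perp)$. Therefore
\[\ker\phi=\Hom(\check E_D/\check h(A^\perp),\C^\times),\]
which has dimension $z_D$ and $\check n_D(A^\perp)$ components.

Finally, $\dim C=r(|\sE|-|\sV|)+z_D$ and $\dim\cG(T_f)=r|\sF|-b_D$. Thus $\dim\coker\phi=(2g-2)r+b_D+2z_D$, and the formula follows.
\end{proof}

\section{Duality between diagrams}

\begin{proof}[Proof of Theorem \ref{D}]
Let $D$ occur in Theorem \ref{thm:stability}. Then $(M_D,w_D)$ is a resonance, and $K$ is a balanced Levi subgroup of $M_D$ contained in every ${}^{w_i}L_i$. By primitivity, $D$ is toric. So Theorem \ref{thm:toric} gives the formula, with $D$ running over the toric diagrams in $\cD$ for which $(M_D,w_D)$ is a resonance.

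It remains to see that being toric depends only on $(W,\Delta)$. Consider Borel subgroups with $(Q_0,Q_1)$ in position $w$ and $(Q_1,Q_2)$ in position $s\in\Delta\cup\{1\}$. By the multiplication rule for Bruhat cells, the possible positions of $(Q_0,Q_2)$ are $ws$ and, if $ws<w$, also $w$. So admissibility of such a diagram is a condition on the Coxeter system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The groups $G$ and $\check G$ have the same Coxeter system, and the two data have the same types and resonances. Hence Theorem \ref{D} expresses both sides as sums over the same diagrams. The numbers $d$, $r$, $b_D$ and $z_D$, the holonomies $w_\ell$ and the reflections attached to the branched faces also agree. Passing from $(G,A)$ to $(\check G,A^\perp)$ exchanges roots with coroots, and $(A^\perp)^\perp=A$. So it exchanges the two factors $n_D(A)$ and $\check n_D(A^\perp)$.
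\end{proof}

\section{Primitive data}

\begin{lem}\label{lem:balanced}
Let $K\neq T$ be a balanced Levi subgroup of $G$ contained in every ${}^{w_i}L_i$.
\begin{enumerate}
\item Some $W$-conjugate $\varpi$ of a fundamental weight lies in $\Q\Phi_K$.
\item For any such $\varpi$, let $M$ be the maximal Levi subgroup whose roots are orthogonal to $\varpi$. Then $\sum_iw_i\theta_i\in\Q\Phi_M$, and $c=\prod_i{}^{w_i}c_i$ has finite order in $M/[M,M]$. If $\varpi(c)=1$, for instance if $\varpi\in\Phi_K$, then $(M,w)$ is a resonance.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a simple factor of $G$ that has a root of $K$. If it is $\mathrm{SL}_n$, then $K$ has blocks of a common size $a>1$ in this factor. Let $\varpi$ be a sum of diagonal characters, one from each block. It is conjugate to a fundamental weight, and $a\varpi$ is a sum of roots of $K$.

In the other types, the tables of root systems show that every dominant root is a fundamental weight, with one exception: the highest root of $C_n$, $n\geq2$, is twice a fundamental weight. Every root is conjugate to a dominant one, so (1) follows.

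For (2), $\sum_iw_i\theta_i$ is orthogonal to $\Phi_K$, and hence to $\varpi$. The element $c$ is central in $K$, so it is killed by the roots of $K$ and by a multiple of $\varpi$. Since $G$ is simply connected, $\varpi$ generates the character group of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
In case (2), some $L_i$ is $T$, so the data are primitive.

The genericity condition of \cite{dA} excludes $\prod_i{}^{w_i}c_i$ from every closed subgroup of $T$ whose Lie algebra is a proper subspace spanned by coroots. So in case (1) this product has infinite order in $M/[M,M]$ for every proper Levi subgroup $M$. In case (3), $\sum_iw_i\theta_i\notin\Q\Phi_M$ for every such $M$. In both cases the two data are generic, hence dual, and they are primitive by Lemma \ref{lem:balanced}.
\end{proof}

\begin{ex}
For $\mathrm{SL}_n$, cases (1) and (3) apply to very general eigenvalues and to general weights, respectively, whenever the block sizes are coprime. In types $B$, $C$, $F$ and $G$, the same is true if two of the $L_i$ have semisimple rank one, with roots of different lengths. An instance of (2) is $P_i=B$, $c_i=1$ and $\theta_i=0$ on both sides, with $m\geq1$. This is the stack of all local systems with unipotent monodromy and invariant full flags at the punctures.
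\end{ex}

\section{Imprimitive data}

\begin{thm}\label{thm:failure}
Let $G=\mathrm{SL}_n$ and $g=1$. Let $\cC$ be generic, and suppose that all block sizes are divisible by some $\kappa>1$. Let $\chi_A(\cC)$ be the value at $(1,1)$ of the $E$-polynomial of $[\cM^\cC(G)/A]_{st}$. Then $\chi_0(\cC)<\chi_{Z^2}(\cC)$.
\end{thm}
\begin{proof}
Let $D$ occur in Theorem \ref{thm:stability}, with $\cY_D$ non-empty. By genericity $M_D=G$. So $K$ has $k$ blocks of a common size $a$, which $W_D$ permutes transitively.

We first describe $\cY_D$. The graded pieces of two aligned flags in $\C^n$ are canonically identified, up to a permutation determined by the label. Going around a flat face gives the identity. In a branched face, $\bar Q_1,\bar Q_2,\bar Q_3$ are three pairwise complementary $a$-dimensional subspaces of a $2a$-dimensional subquotient. Going around the face exchanges two graded pieces. Going around twice acts on them by $-1$: if $x_1+x_2+x_3=0$ with $x_j$ in the $j$-th subspace, the identifications send $x_1\mapsto-x_3\mapsto x_2\mapsto-x_1$.

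The graded pieces thus form a local system $\cF$ of rank $a$ on a connected $k$-sheeted cover $\pi:\Sigma'\to\Sigma$, with one simple branch point in each branched face. Its monodromy is $-1$ around the ramification points, and is given by the eigenvalues of $c_v$ around the points over $v$. Each $X_f$ is a single $K$-orbit, whose stabilizer is the group of automorphisms of $\cF$ over $f$ of total determinant one. Modulo $U_e$, the element $g_e$ is an isomorphism of graded pieces of determinant one. Hence $[\bar X/K^\sF]$ classifies such local systems $\cF$ with an isomorphism between $\Nm\det\cF$ and a fixed local system of rank one.

The number of branch points is $b=2g(\Sigma')-2$, which is even. So the product $\zeta$ of all the local monodromies of $\cF$ is the product of those over $\sV$. Taking determinants gives $\zeta^a=1$. Suppose that $\zeta^j=1$ for some $0<j<a$. Then Lemma \ref{lem:balanced}(2), applied to a sum of $j$ diagonal characters from each block, contradicts genericity. Thus $\zeta$ has order $a$, and every $\cF$ is irreducible. It follows that $\cY_D=[Y/A]$, where $Y$ is a fiber of $\Nm\det$ on the character variety of these local systems. By Theorem \ref{thm:levi}, $D$ contributes $\sum_{\xi\in A}\chi(Y^\xi/A)$ to $\chi_A(\cC)$, where $\chi$ is the Euler characteristic.

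Put $J=H^1(\Sigma,\C^\times)$ and $J'=H^1(\Sigma',\C^\times)$. If $b>0$, then the kernel of $\Nm:J'\to J$ contains a torus of dimension $b$. It acts on $Y$ by tensor product, commutes with $A$, and has finite stabilizers. So $D$ contributes zero for every $A$.

If $b=0$, then $\Sigma'$ has genus one. A pair of $a\times a$ matrices with commutator $\zeta^{-1}$ is unique up to conjugation and scaling; see \cite[\S2.2]{HRV}. So the character variety is a torsor under $J'/J'[a]$, and $Y$ is a torsor under
\[\{\mathcal L\in J':\Nm(\mathcal L)^a=1\}/J'[a]\simeq\ker\Nm.\]
The isogeny $\pi^*:J\to J'$ has degree $k$, and $\Nm\circ\pi^*$ is the $k$-th power. Hence $Y$ has $k$ points, and $Z^2=J[n]$ acts transitively on it. So $D$ contributes $k$ to $\chi_0(\cC)$ and $n^2/k=ka^2$ to $\chi_{Z^2}(\cC)$.

It remains to find one such diagram with $b=0$ and $a>1$. Take a connected unramified cover of $\Sigma$ of degree $n/\kappa$. Cut the blocks of each $L_i$ into blocks of size $\kappa$, and assign the corresponding eigenvalues of $c_i$ to the points over $p_i$. The product of all these scalars is a $\kappa$-th root of unity, so they are the local monodromies of a local system of rank $\kappa$. After twisting, its direct image has trivial determinant. It defines a point of $R$ whose flags consist of sums of stalks.

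By Remark \ref{rmk:follow}, we obtain a point of $R(D)$ for some $D\in\cD$, whose flags still consist of sums of stalks. The three flags of each face are simultaneously split, so no face is branched. All blocks of $K$ have size divisible by $\kappa$. Since the cover is connected, $W_D$ permutes the blocks transitively, so $M_D=G$. This diagram occurs in Theorem \ref{thm:stability}, with $b=0$ and $a\geq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{A} shows that (2) implies (1).

Suppose that (3) fails and (1) holds. Take $g=1$, and use \eqref{eq:conj} for $F=1$ and $F=Z$. Together with Theorem \ref{thm:failure}, this gives
\[\chi_0(\cC)=\chi_{\check Z^2}(\cC^\vee)>\chi_0(\cC^\vee)=\chi_{Z^2}(\cC)>\chi_0(\cC),\]
which is absurd. So (1) implies (3).

Finally, suppose that (2) fails. Since $\cC$ is generic, there is a balanced Levi subgroup $K\neq T$ of $G$ contained in every ${}^{w_i}L_i$. In type $A$, its block size divides all the block sizes of the $L_i$, so (3) fails. In any other type, take a root $\alpha$ of $K$. Either $\alpha$ is conjugate to a fundamental weight of $G$, or it is a long root in type $C$, and then $\alpha^\vee$ is conjugate to a fundamental weight of $\check G$. By Lemma \ref{lem:balanced}(2), one of $\cC$ and $\cC^\vee$ is not generic, a contradiction. So (3) implies (2).
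\end{proof}

\end{document}
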